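\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}[section]
\newtheorem{idef}[ithm]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathrm K}
\newcommand{\Kt}{\widetilde{\mathrm K}_0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Cyclotomic fields and projective modules over group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key words:} integral group ring, projective class group, cyclotomic field, finiteness obstruction}
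\thanks{\emph{MSC 2020:} Primary 19A31, 20C07; Secondary 11R18, 20E06, 57Q12}

\begin{abstract}
We show that every finite abelian group is the image of $\Kt(\Z[G])\to\Kt(\Q[G])$ for some virtually free group $G$. This answers Lehner's question whether the image is always $2$-torsion. The classes are obtained by patching, from cyclic subextensions of cyclotomic fields in which the primes dividing the conductor split completely. As an application, we find finitely dominated complexes of Euler characteristic zero none of whose Cartesian powers has finite homotopy type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a discrete group and $P$ a finitely generated projective $\Z[G]$-module. We are interested in how much of the stable isomorphism class of $P$ can be seen after tensoring with $\Q$.

\begin{idef}
The module $P$ is rationally stably free if $\Q\otimes P$ is a stably free $\Q[G]$-module.
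\end{idef}

Write $\Kt$ for the Grothendieck group of finitely generated projective modules, modulo the classes of free modules. The obstructions to rational stable freeness form the group
\[
\J(G)=\operatorname{im}\bigl(\Kt(\Z[G])\to\Kt(\Q[G])\bigr).
\]
When $G$ is finitely presented, Wall's theorem \cite{Wall} identifies $\Kt(\Z[G])$ with the set of finiteness obstructions of finitely dominated complexes with fundamental group $G$. The group $\J(G)$ records what the rational chain complex of the universal cover detects of these obstructions.

For finite $G$, Swan \cite{Swan} proved that $\Q\otimes P$ is always free, so $\J(G)=0$. For infinite $G$, Bass \cite{Bass76} conjectured that $P$ has at least the Hattori--Stallings trace of a free module. L\"uck and Reich showed that $\J(G)$ is a torsion group whenever $G$ satisfies the Farrell--Jones conjecture, and they asked whether it is always zero \cite[Prop.~3.11, Rem.~3.13]{LR}. This does not follow formally, since $\K_0(\Q[G])$ can have $2$-torsion, by examples of Kropholler--Moselle \cite{KM} and Leary \cite{Leary}.

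Lehner \cite{Lehner} gave a counterexample: $\J(G)$ contains an element of order $2$ for $G=QD_{32}*_{Q_{16}}QD_{32}$. Assuming the Farrell--Jones conjecture for $G$, he also described $\J(G)$ by an exact sequence involving the groups $\K_{-1}(\Z[H])$ of the finite subgroups $H$. He then raised the question whether $\J(G)$ is always $2$-torsion \cite[\S1]{Lehner}. He expected the answer to be negative but gave no example with odd torsion, and we are not aware that one has appeared since.

Our main result is that no restriction of this kind exists.

\begin{ithm}\label{main}
For every finite abelian group $A$ there is a finitely generated virtually free group $G$ with $\J(G)\simeq A$. If $A$ has odd order, then $G$ can be chosen with no elements of order $2$.
\end{ithm}

This determines the possible groups $\J(G)$ for virtually free, or more generally hyperbolic, $G$: they are exactly the finite abelian groups. Indeed, hyperbolic groups satisfy the Farrell--Jones conjecture \cite{BLR1}, so $\J(G)$ is torsion. Moreover $\K_0(\Q[G])$ is generated by classes induced from finite subgroups \cite{BLR2}, and these fall into finitely many conjugacy classes.

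The examples are explicit. Fix $n\geq2$. Call a pair of distinct primes $p,q\equiv1 \pmod n$ \emph{admissible} if the multiplicative orders of $p$ modulo $q$ and of $q$ modulo $p$ are both prime to $n$. We will see that such pairs exist. Choose $\delta\in(\Z/pq\Z)^*$ of order $n$ modulo $p$ and also modulo $q$, let $\Delta=\langle\delta\rangle$, and set
\[
G_n=\langle\, c,a_1,a_2\mid c^{pq}=a_1^n=a_2^n=1,\ \ a_1ca_1^{-1}=a_2ca_2^{-1}=c^{\delta}\,\rangle .
\]
For instance, we can take $(p,q,\delta)=(3,13,-1)$ for $n=2$, and $(13,103,458)$ for $n=3$. If $k$ is a field of characteristic different from $p$ and $q$, write $D_k=\Gal(k(\zeta_{pq})/k)\subset(\Z/pq\Z)^*$.

\begin{ithm}\label{cyclic}
Suppose $(p,q)$ is admissible. Then $\J(G_n)\simeq\Z/n\Z$. It is generated by the image of a class $\xi\in\Kt(\Z[G_n])$ with the following property: for each field $k$ of characteristic different from $p$ and $q$, the image of $\xi$ in $\Kt(k[G_n])$ has order $\#(\Delta\cap D_k)$.
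\end{ithm}

Thus $\xi$ keeps order $n$ over every number field unramified at $p$ and $q$. It also has order $n$ modulo every prime $\ell\equiv\delta\pmod{pq}$. By contrast, a projective module over the integral group ring of a finite group is free modulo every prime.

The class $\xi$ survives in a virtually abelian quotient of $G_n$, which gives:

\begin{ithm}\label{cryst}
For every $n\ge 2$ there is a crystallographic group $G$ such that $\J(G)$ has an element of order $n$.
\end{ithm}

There is also a topological consequence. Gersten's product formula \cite{Gersten} for the finiteness obstruction $w$ reads
\[
w(X\times Y)=\chi(Y)\,w(X)+\chi(X)\,w(Y)+w(X)\boxtimes w(Y).
\]
In particular, $X\times Y$ has finite homotopy type if $X$ is finitely dominated and $Y$ is a finite complex with $\chi(Y)=0$. We show that it is not enough for $Y$ to be finitely dominated, even when $\chi(X)=0$ as well.

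\begin{ithm}\label{products}
Let $n\geq3$ and let $(p,q)$ be admissible. There is a connected finitely dominated CW complex $X$ with $\pi_1(X)=G_n$ and $\chi(X)=0$ such that:

a) no power $X^r$, $r\geq1$, is homotopy equivalent to a finite complex;

b) for some connected finitely dominated $Y$ with finite fundamental group and $\chi(Y)=0$, the product $X\times Y$ is not homotopy equivalent to a finite complex.
\end{ithm}

Here is an outline of the method. Like Lehner's group, $G_n$ is the double of a finite group along a subgroup. We start from the difference $x$ of the two modules induced from the representation $L=\Q(\zeta_{pq})$ of the two halves. Waldhausen's Mayer--Vietoris sequence and Galois descent locate $x$ in the cokernel of the transfer for the cyclic extension $L/L^\Delta$. Over $\Q$, the order of $x$ is the degree $n$ of this extension. Over $\Q_\ell$, it is the local degree. The class $x$ is defined over $\Z[1/pq]$, and admissibility says that the local degrees at $p$ and $q$ are equal to $1$. We can therefore patch $x$ with the zero class at these two primes. Admissible pairs are supplied by the \v Chebotarev density theorem.

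To treat products, we interpret $x$ by means of a line bundle on an algebraic torus. This detects all the tensor powers of $\xi$. Finally, $L/L^\Delta$ is unramified at all finite primes, and the product of $\xi$ with an ideal class of $L^\Delta$ is detected by the Artin symbol.

All the classes that we obtain in $\Kt(\Q[G])$ have finite order, so they are consistent with the Bass and Farrell--Jones conjectures. The proof of Theorem \ref{main} also realizes every direct sum of finite cyclic groups as some $\J(G)$. We do not determine which other infinite torsion groups occur.

\section{Grothendieck groups and patching}

\subsection{Modules and Grothendieck groups}

\begin{para}
All modules are left modules, and unadorned tensor products are over $\Z$. Let $R$ be $\Z$ or a field. The augmentation gives a homomorphism $\K_0(R[G])\to\K_0(R)=\Z$, which we call the rank. We identify $\Kt(R[G])$ with its kernel. We write $\boxtimes$ for external products, such as $\K_0(\Z[G])\otimes\K_0(\Z[G'])\to\K_0(\Z[G\times G'])$.
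\end{para}

\begin{para}\label{swan}
We use Swan's theorem \cite{Swan} in the following form. If $H$ is finite and $P$ is a finitely generated projective $\Z[H]$-module, then $\Q\otimes P$ is free over $\Q[H]$, and $P/\ell P$ is free over $\FF_\ell[H]$ for every prime $\ell$.
\end{para}

\begin{para}\label{descent}
Let $S/S_0$ be a Galois extension of commutative rings with finite group $\Delta$, and let $B=S\rtimes\Delta$ be the skew group ring. By Galois descent \cite[Thm.~1.3]{CHR}, we have $B=\operatorname{End}_{S_0}(S)$, and $N\mapsto N^\Delta$ is an equivalence from $B$-modules to $S_0$-modules. Hence $S$ is a finitely generated projective $B$-module, and
\[
\K_0(B)\simeq\K_0(S_0),\qquad [S]\mapsto[S_0].
\]
For an $S$-module $N$, the map $v\mapsto\sum_{\sigma\in\Delta}\sigma\otimes v$ is an $S_0$-isomorphism $N\to(B\otimes_SN)^\Delta$. So induction $\K_0(S)\to\K_0(B)$ corresponds to the transfer $\tr:\K_0(S)\to\K_0(S_0)$, which is given by restriction of scalars.
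\end{para}

\subsection{Two exact sequences}

\begin{para}\label{wald}
Let $A$ be a subring of two rings $B_1$, $B_2$. Suppose that $B_i=A\oplus B_i'$ as $A$-bimodules, with $B_i'$ free as a left $A$-module, and that $A$ is regular Noetherian. Set $B=B_1*_AB_2$. By Waldhausen \cite[Thms.~1 and 4]{Waldhausen}, the sequence
\begin{equation}\label{MV}
\K_0(A)\xrightarrow{(\mathrm{ind},\,-\mathrm{ind})}\K_0(B_1)\oplus\K_0(B_2)\longrightarrow\K_0(B)\longrightarrow0
\end{equation}
is exact.

We recall how this degree zero statement follows from Waldhausen's exact sequence
\[
\K_1(A)\to\K_1(B_1)\oplus\K_1(B_2)\to\K_1(B)\to\K_0(A).
\]
Apply the latter to the Laurent polynomial rings over $A$, $B_1$, $B_2$. For any ring $\Lambda$, the group $\K_0(\Lambda)$ is a natural direct summand of $\K_1(\Lambda[t,t^{-1}])$ which is killed by $t\mapsto1$ \cite[Ch.~XII]{Bass68}. The boundary map vanishes on this summand, because $t\mapsto1$ induces an isomorphism $\K_0(A[t,t^{-1}])\to\K_0(A)$. Passing to these summands gives (\ref{MV}).
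\end{para}

\begin{para}
Let $M$ be a positive integer and $G$ any group. The map $\Z[G]\to\prod_{\ell\mid M}\Z_\ell[G]$ is an isomorphism modulo every power of $M$, and $M$ is a central nonzerodivisor in both rings. Here $\Z_\ell[G]$ is the ordinary, uncompleted, group ring. Karoubi's Mayer--Vietoris sequence for such maps (\cite{Karoubi}, \cite[Prop.~V.7.5]{Weibel}) shows that
\begin{equation}\label{patch}
\K_0(\Z[G])\to\K_0(\Z[1/M][G])\oplus\bigoplus_{\ell\mid M}\K_0(\Z_\ell[G])\to\bigoplus_{\ell\mid M}\K_0(\Q_\ell[G])
\end{equation}
is exact. The second map is the difference of the two base change maps.
\end{para}

\section{Amalgams of cyclotomic crossed products}

In this section, $n\ge2$ and $p,q\equiv1\pmod n$ are distinct primes, not necessarily admissible. We define $\delta$, $\Delta$ and $G=G_n$ as in the introduction, and put $M=pq$ and $\Z'=\Z[1/M]$.

\subsection{The classes $x_d$}

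\begin{para}
Let $C=\langle c\rangle$ be cyclic of order $M$, and let $H=C\rtimes\Delta$. Then $G=H_1*_CH_2$, where $H_i=C\rtimes\langle a_i\rangle$ is a copy of $H$. We will use the quotients
\[
G\to H\quad(c\mapsto c,\ a_i\mapsto\delta),\qquad G\to\Gamma:=G/C=\langle a_1\rangle*\langle a_2\rangle .
\]
\end{para}

\begin{para}
Let $R$ be a commutative ring and let $d\mid M$. Put $S_d(R)=R\otimes\Z[\zeta_d]$. This is the quotient of $R[C]$ by the ideal generated by $\Phi_d(c)$, where $\Phi_d$ is the cyclotomic polynomial. That ideal is stable under $\Delta$. The corresponding quotients of $R[H_i]$ and $R[G]$ are
\[
B_{d,i}(R)=S_d(R)\rtimes\langle a_i\rangle,\qquad \Lambda_d(R)=B_{d,1}(R)*_{S_d(R)}B_{d,2}(R).
\]
The sequence (\ref{MV}) applies to $\Lambda_d(R)$ whenever $S_d(R)$ is regular Noetherian, for example when $R=\Z$. Note that $\Lambda_1(R)=R[\Gamma]$.

If $R$ is a $\Z'$-algebra, then $R[C]=\prod_{d\mid M}S_d(R)$, and therefore
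\begin{equation}\label{blocks}
R[G]=\Lambda_1(R)\times\Lambda_p(R)\times\Lambda_q(R)\times\Lambda_M(R).
\end{equation}
\end{para}

\begin{para}
Let $R$ be a $\Z'$-algebra and $d\in\{p,q,M\}$. Then $S_d(R)$ is Galois over $R$ with group $(\Z/d\Z)^*$. By the choice of $\delta$, the group $\Delta$ embeds in $(\Z/d\Z)^*$. So $S_d(R)$ is Galois over $S_d(R)^\Delta=R\otimes\Z[\zeta_d]^\Delta$ with group $\Delta$. By \ref{descent}, it is a projective $B_{d,i}(R)$-module, with $a_i$ acting as $\delta$. Define
\[
P_{d,i}=\Lambda_d(\Z')\otimes_{B_{d,i}(\Z')}S_d(\Z'),\qquad x_d=[P_{d,1}]-[P_{d,2}].
\]
Using (\ref{blocks}), we regard $x_d$ as an element of $\K_0(\Z'[G])$. We keep the same name for its image in $\K_0(R[G])$.
\end{para}

\subsection{The transfer formula}

\begin{prop}\label{formula}
Let $R$ be a regular Noetherian commutative $\Z'$-algebra and let $d\in\{p,q,M\}$. Set $S=S_d(R)$ and $S_0=S^\Delta$. There is an isomorphism
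\[
\K_0(\Lambda_d(R))\simeq\K_0(S_0)\oplus\bigl(\K_0(S_0)/\tr\K_0(S)\bigr).
\]
It sends the sum of the classes induced from $y_i\in\K_0(B_{d,i}(R))=\K_0(S_0)$, $i=1,2$, to $(y_1+y_2,\overline{y_1})$. For $y\in\K_0(R)$, it sends $y\cdot x_d$ to $(0,\overline{y\otimes_RS_0})$.
\end{prop}

\begin{proof}
The ring $S$ is finite \'etale over $R$, so it is regular Noetherian. By (\ref{MV}) and \ref{descent}, the group $\K_0(\Lambda_d(R))$ is the quotient of $\K_0(S_0)^2$ by the subgroup of pairs $(\tr z,-\tr z)$. This subgroup is the kernel of the surjection $(y_1,y_2)\mapsto(y_1+y_2,\overline{y_1})$. If $N$ is a finitely generated projective $R$-module, then $(N\otimes_RS)^\Delta=N\otimes_RS_0$. Hence $y\cdot x_d$ is represented by the pair $(y\otimes_RS_0,-y\otimes_RS_0)$.
\end{proof}

\begin{cor}\label{order}
a) For $d\in\{p,q,M\}$, we have $\K_0(\Lambda_d(\Q))\simeq\Z\oplus\Z/n\Z$, with $x_d\mapsto(0,1)$.

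b) If $k$ is a field of characteristic different from $p$ and $q$, then $x_M$ has order $\#(\Delta\cap D_k)$ in $\K_0(k[G])$.
\end{cor}

\begin{proof}
For a field extension of degree $e$, the transfer is multiplication by $e$ on $\K_0=\Z$. This gives (a), since $\Q(\zeta_d)/\Q(\zeta_d)^\Delta$ has degree $n$.

For (b), the \'etale $k$-algebras $S$ and $S_0$ correspond to the sets $(\Z/M\Z)^*$ and $(\Z/M\Z)^*/\Delta$, on which $D_k$ acts by translation. Their field factors have degrees $\#D_k$ and $\#(D_k\Delta/\Delta)$ over $k$, respectively. Thus each factor of $S$ has degree $e=\#(\Delta\cap D_k)$ over the factor of $S_0$ below it. It follows that $\K_0(S_0)/\tr\K_0(S)$ is a sum of copies of $\Z/e\Z$, in which the class of $S_0$ is $(1,\dots,1)$.
\end{proof}

\section{Integral classes}

\subsection{Admissible pairs of primes}

\begin{prop}\label{primes}
Let $n\geq2$ and let $p\equiv1\pmod n$ be a prime. There are infinitely many primes $q$ such that $(p,q)$ is admissible.
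\end{prop}

\begin{proof}
Put $N=4n$. The prime $p$ is odd, so it does not divide $N$. Consider the Galois extensions of $\Q$
\[
F=\Q(\zeta_{pN},p^{1/N}),\qquad F'=\Q(\zeta_{pN^2}),
\]
where $p^{1/N}$ is the positive real root.

We claim that $F\cap F'=\Q(\zeta_{pN})$. By Kummer theory, $F\cap F'=\Q(\zeta_{pN},p^{1/j})$ for some $j\mid N$. The real field $\Q(p^{1/j})$ lies in $F'$, so it is Galois over $\Q$. As $T^j-p$ is irreducible, this forces $j\leq2$. Since $\sqrt p\in\Q(\zeta_{4p})$, the claim follows.

Hence there is $\sigma\in\Gal(FF'/\Q)$ which is trivial on $F$ and raises $\zeta_{pN^2}$ to the power $1+pN$. By the \v Chebotarev density theorem, infinitely many primes $q\nmid pN$ have Frobenius conjugate to $\sigma$. Such a prime splits completely in $F$ and satisfies
\[
q\equiv1+pN\pmod{pN^2}.
\]
In particular $q\equiv1\pmod n$, and $q$ has order $1$ modulo $p$. Since $q$ splits in $F$, the integer $p$ is an $N$-th power modulo $q$, so its order divides $(q-1)/N$. This last integer is congruent to $p$ modulo $N$, and hence is prime to $n$.
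\end{proof}

\begin{para}
From now on $(p,q)$ is admissible. In $(\Z/M\Z)^*=(\Z/p\Z)^*\times(\Z/q\Z)^*$ we have $D_{\Q_p}=(\Z/p\Z)^*\times\langle p\rangle$. The second projection embeds $\Delta\cap D_{\Q_p}$ in $\langle p\rangle$, a group of order prime to $n$. The same argument applies with $p$ and $q$ exchanged. Therefore
\begin{equation}\label{split}
\Delta\cap D_{\Q_p}=\Delta\cap D_{\Q_q}=1.
\end{equation}
Set $L=\Q(\zeta_M)$ and $E=L^\Delta$. Then (\ref{split}) says that the primes of $E$ above $p$ and $q$ split completely in $L$. In particular, $L/E$ is unramified at all finite primes.
\end{para}

\subsection{Patching and the computation of $\J(G)$}

\begin{para}\label{xi}
By (\ref{split}) and Corollary \ref{order}(b), the class $x_M\in\K_0(\Z'[G])$ becomes zero over both $\Q_p$ and $\Q_q$. Apply (\ref{patch}) to the element $(x_M,0,0)$. We obtain a class
\[
\xi\in\K_0(\Z[G])\quad\text{whose image in }\K_0(\Z'[G])\text{ is }x_M.
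\]
The augmentation of $\Z'[G]$ factors through $\Lambda_1(\Z')$, where $x_M$ has component zero. So $\xi$ has rank zero and lies in $\Kt(\Z[G])$.
\end{para}

The classes $x_p$ and $x_q$ also have order $n$ in $\K_0(\Q[G])$. We now show that they make no contribution to $\J(G)$.

\begin{prop}\label{upper}
The image in $\K_0(\Q[G])$ of any $y\in\Kt(\Z[G])$ is a multiple of $x_M$.
\end{prop}

\begin{proof}
Let $y_d$ be the image of $y$ in $\K_0(\Lambda_d(\Z))$. We examine the factors of (\ref{blocks}) for $R=\Q$ in turn.

First let $d=1$. By (\ref{MV}), the class $y_1\in\K_0(\Z[\Gamma])$ is a sum of classes induced from the two finite groups $\langle a_i\rangle$. By \ref{swan}, it becomes a multiple of the free class over $\Q$ and over each $\FF_\ell$. It has rank zero, so
\begin{equation}\label{y1}
y\mapsto0\quad\text{in }\K_0(\Q[\Gamma])\text{ and in }\K_0(\FF_\ell[\Gamma])\text{ for all primes }\ell.
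\end{equation}

Next let $d>1$. By (\ref{MV}) for the Dedekind ring $A=\Z[\zeta_d]$, the class $y_d$ is the sum of the classes induced from some $z_i\in\K_0(B_{d,i}(\Z))$, $i=1,2$. Projective $B_{d,i}(\Z)$-modules are projective over $\Z[\zeta_d]$. Let $m_i$ be the rank of $z_i$ over $\Z[\zeta_d]$. In the coordinates of Corollary \ref{order}(a), the image of $y_d$ is
\[
(m_1+m_2,\ m_1\bmod n)\in\Z\oplus\Z/n\Z.
\]
Under $G\to H$, the class $y$ goes to a rank zero element of $\K_0(\Z[H])$, which vanishes in $\K_0(\Q[H])$ by \ref{swan}. Its component in the factor $\Q(\zeta_d)\rtimes\Delta$ of $\Q[H]$ is $(m_1+m_2)[\Q(\zeta_d)]$. Hence $m_1+m_2=0$, and the image of $y_d$ is $m_1x_d$.

It remains to prove that $n\mid m_1$ when $d=p$ or $d=q$. By symmetry we may take $d=p$. Reduction modulo $1-\zeta_p$ gives compatible ring homomorphisms
\[
B_{p,i}(\Z)\to\FF_p[\langle a_i\rangle],\qquad\Lambda_p(\Z)\to\FF_p[\Gamma].
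\]
Let $\bar z_i\in\K_0(\FF_p[\langle a_i\rangle])$ be the image of $z_i$. Its dimension over $\FF_p$ is $m_i$. The sum of the classes induced from $\bar z_1$ and $\bar z_2$ is the image of $y$ in $\K_0(\FF_p[\Gamma])$, which is zero by (\ref{y1}). Exactness of (\ref{MV}) for $A=\FF_p$ now shows that $\bar z_1$ is a multiple of the class of $\FF_p[\langle a_1\rangle]$. Therefore $n\mid m_1$.
\end{proof}

\begin{para}
We can now deduce the first two theorems of the introduction.
\end{para}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By \ref{xi} and Proposition \ref{upper}, the group $\J(G_n)$ is generated by $x_M$, which is the image of $\xi$. The statements about orders are Corollary \ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R=\Z$ or $\Q$. For any groups $G'$, $G''$ we have $R[G'*G'']=R[G']*_RR[G'']$. So (\ref{MV}) gives
\[
\Kt(R[G'*G''])=\Kt(R[G'])\oplus\Kt(R[G'']),
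\]
compatibly with $\Z\to\Q$. Hence $\J(G'*G'')=\J(G')\oplus\J(G'')$.

Write $A=\bigoplus_j\Z/n_j\Z$ with $n_j\ge2$. By Dirichlet's theorem and Proposition \ref{primes}, we can choose an admissible pair $(p_j,q_j)$ for each $n_j$. By Theorem \ref{cyclic}, the free product $G$ of the groups $G_{n_j}$ has $\J(G)\simeq A$.

This group is the fundamental group of a finite graph of finite groups. It is therefore virtually free, and each of its finite subgroups is conjugate into a vertex group \cite{Serre}. The vertex groups have orders $p_jq_jn_j$, which are odd when $\#A$ is odd.
\end{proof}

Since $\K_0$ commutes with filtered colimits of rings, the same computation of $\J$ applies to infinite free products. These realize all direct sums of finite cyclic groups.

\section{Products of projective classes}

We return to $G=G_n$ for an admissible pair, and keep the notation $\xi$, $L$, $E$.

\subsection{Tensor powers and tori}

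\begin{para}
Let $I$ be the augmentation ideal of $\Z[\Delta]$, regarded as a multiplicatively written group. Let $u\in I$ be the element $\delta-1$. The quotient $I/\{\delta(w)w^{-1}\mid w\in I\}$ is the augmentation ideal modulo its square, so it is cyclic of order $n$ and generated by $u$.

Form the virtually abelian group $V=I\rtimes H$, where $H$ acts through $\Delta$. The norm of $u$ is trivial, so $(u\delta)^n=1$. Also $u$ commutes with $c$. We thus have a homomorphism
\[
G\to V,\qquad c\mapsto c,\quad a_1\mapsto b_1:=\delta,\quad a_2\mapsto b_2:=u\delta .
\]
Sending $c$ to $\zeta_M$ gives a ring homomorphism $\Q[V]\to L[I]\rtimes\Delta$, where $\Delta$ acts on both $L$ and $I$.
\end{para}

\begin{para}\label{torus}
Let $\PP\simeq\PP^{n-1}_E$ be the projective space of lines in the $E$-vector space $L$. Let $Z\subset\PP$ be the hypersurface defined by the norm form of $L/E$, and set $T=\PP-Z$. Over $L$, the norm form is the product of $n$ homogeneous coordinates, which $\Delta$ permutes simply transitively. The Laurent monomials of degree zero in these coordinates form the $\Delta$-module $I$. Hence $T_L=\operatorname{Spec}L[I]$, and $L[I]$ is Galois over $\OO(T)$ with group $\Delta$. Moreover $Z$ is integral of degree $n$, so
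\[
\Pic(T)\simeq\Z/n\Z.
\]

We also need that the external product
\begin{equation}\label{kunneth}
\K_0(T)^{\otimes r}\to\K_0(T^r)
\end{equation}
is an isomorphism, where $T^r$ is the product over $E$. (The $\K$-theory of general tori is studied in \cite{MP}. This case is elementary.) Let $W$ be the image of $\mathrm G_0(Z)\to\K_0(\PP)$, so that $\K_0(T)=\K_0(\PP)/W$ by the localization sequence. The complement of $T^r$ in $\PP^r$ is the union of the subschemes $Z_j=\PP^{\,j-1}\times Z\times\PP^{\,r-j}$, where the exponents denote Cartesian powers of $\PP$. Its group $\mathrm G_0$ is generated by the images of the groups $\mathrm G_0(Z_j)$. By the projective bundle theorem, $\K_0(\PP^r)=\K_0(\PP)^{\otimes r}$, and the image of $\mathrm G_0(Z_j)$ is spanned by the tensors whose $j$-th factor lies in $W$. The localization sequence for $T^r\subset\PP^r$ now gives (\ref{kunneth}).
\end{para}

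\begin{prop}\label{powers}
For every $r\geq1$, the image of $\xi^{\boxtimes r}$ in $\K_0(\Q[V^r])$ has order $n$.
\end{prop}

\begin{proof}
The order divides $n$, because $nx_M=0$ over $\Q$.

Set $S=L[I]$. The base change of $P_{M,i}$ to $S\rtimes\Delta$ is $(S\rtimes\Delta)\otimes_{L\rtimes\langle b_i\rangle}L$. Since $S\rtimes\Delta=\bigoplus_{j=0}^{n-1}Sb_i^j$, this is a free $S$-module on one generator $e_i$ with $b_ie_i=e_i$. Thus $\delta e_1=e_1$ and $\delta e_2=u^{-1}e_2$. Under the equivalence of \ref{descent}, the module $Se_1$ corresponds to $\OO_T$, and $Se_2$ corresponds to a line bundle $\LL$ on $T$. The image of $\xi$ in $\K_0(T)$ is $1-[\LL]$.

Suppose that $\LL^{\otimes j}$ is trivial. Then $Se_2^{\otimes j}$ has a $\Delta$-invariant generator, so $u^j=\delta(s)s^{-1}$ for some $s\in S^*$. We have $S^*=L^*\times I$. Projecting to $I$ gives $u^j=\delta(w)w^{-1}$ for some $w\in I$, and hence $n\mid j$. So $\LL$ generates $\Pic(T)$. The determinant therefore provides a homomorphism
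\[
\lambda:\K_0(T)\to\Z/n\Z,\qquad\lambda(1-[\LL])=1.
\]

The field $E$ is central in $S\rtimes\Delta$, so there is a ring homomorphism
\[
\Q[V^r]\to(S\rtimes\Delta)^{\otimes_Er}=S^{\otimes_Er}\rtimes\Delta^r.
\]
By \ref{descent}, the group $\K_0$ of the target is $\K_0(T^r)$, and the image of $\xi^{\boxtimes r}$ is $(1-[\LL])^{\boxtimes r}$. By (\ref{kunneth}), the map $\lambda^{\otimes r}$ is a homomorphism $\K_0(T^r)\to\Z/n\Z$. It sends this class to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cryst}]
By Proposition \ref{powers} with $r=1$, the group $\J(V)$ has an element of order $n$. The group $V'=(I\times\Z[H])\rtimes H$ is crystallographic, since $H$ acts faithfully on the lattice $I\times\Z[H]$. As $V$ is a retract of $V'$, the group $\J(V)$ is a direct summand of $\J(V')$.
\end{proof}

\subsection{Products with ideal classes}

\begin{para}
Choose a prime $\ell>n$ with $\ell\equiv\delta\pmod M$, and a prime $\mathfrak l$ of $E$ above it. Then $\ell$ splits completely in $E$, and the Frobenius of $\mathfrak l$ in $\Gal(L/E)$ is $\delta$.

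The finite group $H$ acts on $\OO_L/\mathfrak l\OO_L$, with $c$ acting by multiplication by $\zeta_M$ and $\Delta$ by Galois automorphisms. Since $\ell\nmid\#H$, this module is projective over $\FF_\ell[H]$, and so has projective dimension at most $1$ over $\Z[H]$. Being finite, it defines a rank zero class
\[
\eta=[\OO_L/\mathfrak l\OO_L]\in\Kt(\Z[H]).
\]
\end{para}

\begin{prop}\label{artin}
If $j\cdot(\eta\boxtimes\xi)=0$ in $\K_0(\Z[H\times G])$, then $n\mid2j$. In particular, $\eta\boxtimes\xi\neq0$ when $n\geq3$.
\end{prop}

\begin{proof}
Set $R=\OO_E[1/M]$ and $R'=\OO_L[1/M]$. The ring $B=R'\rtimes\Delta=\operatorname{End}_R(R')$ is a direct factor of $\Z'[H]$, so it is flat over $\Z[H]$. The image of $\eta$ in $\K_0(B)=\K_0(R)$ is therefore $y=[R]-[\mathfrak lR]$.

Now use the ring homomorphism $\Z[H\times G]\to B\otimes_R\Lambda_M(R)$ and the Morita equivalence between $B$ and $R$. They send $\eta\boxtimes\xi$ to $y\cdot x_M\in\K_0(\Lambda_M(R))$. By Proposition \ref{formula}, our hypothesis implies that $j\,(y\otimes_RS_0)$ is a transfer from $S$, where $S=R\otimes\OO_L$ and $S_0=R\otimes\OO_E$.

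Base change along the multiplication map $S_0\to R$ takes $S$ to $R'$, and it commutes with the transfer. We obtain $jy=\tr z$ for some $z\in\K_0(R')$. The class $z$ has rank zero, so $z=[R']-[\mathfrak b]$ for a fractional ideal $\mathfrak b$ of $R'$. We have $\det_R(\mathfrak b)\simeq\mathrm N_{L/E}(\mathfrak b)\otimes_R\det_R(R')$. Taking determinants, we find that $\mathfrak l^j$ and $\mathrm N_{L/E}(\mathfrak b)$ have the same class in $\Pic(R)$. Thus, in $\OO_E$, the ideal $\mathfrak l^j$ is the product of a principal fractional ideal, a norm from $L$, and powers of primes above $p$ and $q$.

Let $L_1$ be the fixed field of $\Delta\cap\{\pm1\}$ in $L$. The extension $L_1/E$ is unramified at all places, including the infinite ones. By Artin reciprocity, its Artin symbol is trivial on principal ideals. It is also trivial on norms from $L$ and, by (\ref{split}), on the primes above $p$ and $q$. So it is trivial on $\mathfrak l^j$. This means that $\delta^j=\pm1$, and hence $n\mid2j$.
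\end{proof}

\subsection{Finiteness obstructions}

\begin{para}\label{wall}
We recall the following results of Wall \cite{Wall} and Gersten \cite{Gersten}; see \cite[\S3]{FR}. A connected finitely dominated CW complex $X$ has a projective class $[X]\in\K_0(\Z[\pi_1(X)])$, of rank $\chi(X)$. It is homotopy equivalent to a finite complex if and only if $[X]$ is a multiple of the free class. For products, $[X\times Y]=[X]\boxtimes[Y]$.

If $\pi$ is finitely presented, then every element of $\Kt(\Z[\pi])$ is the reduced class of such an $X$ with $\pi_1(X)=\pi$. Taking a wedge with copies of $S^2$ or $S^3$, we can also arrange that $\chi(X)=0$.
\end{para}

\begin{proof}[Proof of Theorem \ref{products}]
By \ref{wall}, there are complexes $X$ and $Y$ with fundamental groups $G_n$ and $H$, and with $[X]=\xi$ and $[Y]=\eta$. Both have Euler characteristic zero. The classes $[X^r]=\xi^{\boxtimes r}$ and $[Y\times X]=\eta\boxtimes\xi$ have rank zero, and they are nonzero by Propositions \ref{powers} and \ref{artin}. So none of them is a multiple of the free class.
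\end{proof}

\end{document}
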